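\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fmax}{\bar f}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

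\begin{document}

\title{A sharp threshold for persistence in sparse networks\\ of excitatory and inhibitory neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study leaky stochastic spiking neurons with reset on a sparse random graph which is drawn once and then kept fixed. The network may contain inhibitory neurons, its degrees and synaptic weights are random, and the firing rate may be nonlinear. We show that persistent activity is governed by one explicit number $\theta$, the mean number of excitatory neurons that an excitatory spike recruits in a resting network. If $\theta>1$, a network of size $N$ stays macroscopically active for a time $e^{\Theta(N)}$, however strong the inhibition. A single spike triggers this state with a probability that converges to the survival probability of a Galton--Watson process, and otherwise the response ends in bounded time. If $\theta<1$ and the firing rate is subadditive, all activity stops within time $O(\log N)$. The dynamics is not monotone. The proof replaces comparison arguments by a dichotomy for the deterministic set of neurons that are likely to fire.
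\end{abstract}

\noindent\textbf{Keywords:} biological neural network, persistence, inhibition, sparse random graph, phase transition, extinction time, non-monotone particle system

\tableofcontents

\section{Introduction}

\subsection{Persistence in stochastic neural networks}

A brief stimulus can leave a population of neurons active long after it has ended, and this is thought to support short-term memory. A natural setting for the question is the class of models of Galves and L\"ocherbach \cite{GL} and Robert and Touboul \cite{RT}. There a neuron fires at a rate depending on its potential, is reset when it fires, and leaks between spikes. Without external input a finite network of this kind eventually falls silent \cite{DO}. Persistence is therefore a statement about how the time of the last spike grows with the number of neurons.

The rigorous results on this question mostly concern excitatory networks in which all neurons are interchangeable. For all-to-all coupling with weights of order $1/N$, L\"ocherbach and Monmarch\'e \cite{LM} obtain exponentially long lifetimes under a strong-coupling condition. Altamirano, Cortez, Jonckheere and Leskel\"a \cite{ACJL} let every spike give an impulse of order one to $\kappa$ neurons, which are drawn afresh at each spike. They identify a reproduction number $\theta$ at which the mean-field limit changes phase. For $\kappa=2$ and $\theta>1$ they prove that the finite network persists for a time of order at least $\log N$, and they suggest that the true order may be exponential. Among their open problems are random degrees and weights, and a network with an actual graph of connections.

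On a fixed graph the neurons are no longer interchangeable, and the main tools come from the contact process. Ferrari, Galves, Grigorescu and L\"ocherbach \cite{FGGL} treat an excitatory model on $\mathbb Z$ which is additive and has a dual. The closest rigorous predecessors of our results are those of Chatterjee and Durrett \cite{CD} and Mountford and Valesin \cite{MV}. They prove exponential persistence for the threshold contact process on a random directed graph with constant in-degree, in \cite{MV} all the way down to the branching threshold. Their arguments also use additivity and duality. Less is known without monotonicity. For the SIRS epidemic on sparse configuration models, for instance, Lam and Nguyen \cite{LN} prove exponential survival when the rates are sufficiently large.

In the physics literature, a branching ratio equal to one is the standard criterion for the onset of self-sustained activity \cite{KC}. Simulations and annealed approximations indicate that in sparse networks inhibition does not remove the active phase, and does not even move its onset \cite{LSOSR,Buendia,CBM,MK}. Complete graphs behave differently. In the mean-field model of \cite{CBM} with strong inhibition, the resting state can be unstable while every burst still ends in silence. Instability of rest is thus not enough, in general, to give persistence. We know of no earlier proof of a sharp persistence threshold for spiking neurons with inhibition on a fixed sparse graph.

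\subsection{Main contribution and method}

We determine the threshold for networks in which each neuron has a random finite list of synapses, with targets chosen at random once and for all. This covers graphs with constant out-degree and directed Erd\H{o}s--R\'enyi multigraphs, with one or two populations. The threshold is given by the reproduction number $\theta$ of \eqref{eq:theta}, which involves only the synapses from excitatory to excitatory neurons.
\begin{itemize}
\item If $\theta>1$, a diffuse input produces macroscopic activity lasting for a time $e^{\Theta(N)}$ (Theorem~\ref{thm:persist}).
\item The response to one spike is all or nothing. It either ends in bounded time or lasts for a time $e^{\Theta(N)}$, and the probability of the second outcome has an explicit limit (Theorem~\ref{thm:single}).
\item If $\theta<1$ and the firing rate is subadditive, every initial state leads to silence within time $O(\log N)$ (Theorem~\ref{thm:extinct}).
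\end{itemize}
For the neurons of \cite{ACJL}, this answers the question about a fixed random graph, with random degrees and weights allowed (Corollary~\ref{cor:linear}).

A branching approximation explains why a small amount of activity grows at first. The difficulty is to show that it recovers every time it becomes small, exponentially many times in a row. After a burst, the surviving activity is correlated with the inhibition that ended the burst, and it may sit in an unfavourable part of the graph. We therefore need an estimate which is uniform over initial states.

Fix an initial state, and call a neuron \emph{hot} if it fires with non-negligible probability during a long time window. The hot set is deterministic. If it is small, then outside its immediate neighbourhood inhibition is rare and is nearly independent of excitation. The firing probabilities there obey a linear inequality, which makes them grow until they exceed one. So the hot set is large. We then trace the spikes of hot neurons back to excitatory neurons that can restart the argument.

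The graph-theoretic input is a \emph{core} that supports the linear growth after any small set of neurons has been deleted. The use of an expanding subgraph is inspired by Bhamidi, Nam, Nguyen and Sly \cite{BNNS}. Peeling, combined with the sparsity of small subgraphs, is familiar from the theory of $k$-cores \cite{Luczak}, and a related sparsity estimate is central to \cite{CD,MV}. Our proof of extinction extends the Lyapunov function of \cite{ACJL}.

Section~\ref{sec:model} defines the network, and Section~\ref{sec:results} states the results. All proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:further} lists what remains open.

\section{Model description}\label{sec:model}

The network has a set $\Ex=\{1,\dots,N\}$ of excitatory neurons and a set $\In$ of $\lfloor\alpha N\rfloor$ inhibitory neurons. Its parameters, none of which depends on $N$, are:
\begin{itemize}
\item the relative size $\alpha\ge0$ of the inhibitory population;
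\item the decay rate $\mu>0$ and the inhibitory reversal potential $-\nu\in(-\infty,0]$;
\item a nondecreasing firing rate $f:\R\to\R_+$, with Lipschitz constant $\gamma$, such that $f(x)>0$ exactly when $x>0$;
\item two laws $Q_\Ex,Q_\In$ describing the outgoing synapses of a neuron.
\end{itemize}
We assume throughout that at least one of the following holds:
\[
\text{(A)}\quad \fmax:=\sup f<\infty,
\qquad\qquad
\text{(B)}\quad \alpha=\nu=0 .
\]
Case (B) is the purely excitatory network, where the rate may be unbounded.

\subsection{The synaptic graph}

A \emph{profile} is a finite list of synapses, each with a weight and a target population. The neurons receive independent profiles, with law $Q_\Ex$ or $Q_\In$ according to their type. Weights lie in a bounded interval $(0,\rho]$ under $Q_\Ex$, and are arbitrary negative numbers under $Q_\In$. The number $\kappa$ of synapses has a finite second moment under both laws. If $\alpha=0$, all synapses target $\Ex$.

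Each synapse then chooses its target uniformly in its target population, independently of everything else. This gives a weighted directed multigraph $G$, which stays fixed. If there is a synapse from $a$ to $u$, we call $a$ a \emph{parent} of $u$ and $u$ a \emph{child} of $a$. An \emph{EE synapse} joins two excitatory neurons.

\subsection{Dynamics of the potentials}

Neuron $v$ has a potential $X^v_t\in[-\nu,\infty)$, which decays according to $\frac{d}{dt}X^v_t=-\mu X^v_t$ between spikes. It fires at rate $f(X^v_{t-})$. When it fires, its potential is set to $0$. Each of its synapses then delivers an impulse, which changes the potential of the target from $x$ to $\max(x+w,-\nu)$, where $w$ is the weight.

We construct the process from independent unit-rate Poisson processes $\Pi_v$ on $\R_+\times[0,\sup f)$. Neuron $v$ fires at time $t$ if $\Pi_v$ has a point $(t,z)$ with $z<f(X^v_{t-})$. There is no explosion, by the proof of Lemma~\ref{lem:moment}. We write $\PP_x$ for the law of the process started from $x$ on a given graph, and $\PP$ for the joint law of the graph and the process. The \emph{lifetime} $\cT_N$ is the time of the last spike, or $0$ if there is none.

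\subsection{The reproduction number}

A neuron with potential $x$ that receives no impulse fires within time $s$ with probability
\[
p_s(x)=1-e^{-\Lambda_s(x)},\qquad \Lambda_s(x)=\int_0^s f(xe^{-\mu r})\,dr\le \frac{\gamma x^+}{\mu}.
\]
Put $p=p_\infty$. The \emph{reproduction number} is
\begin{equation}\label{eq:theta}
\theta=\E\sum_{e}p(w_e),
\end{equation}
where $e$ ranges over the EE synapses of a profile with law $Q_\Ex$.

Keep each of these synapses independently with probability $p(w_e)$, and use the number kept as the offspring of a Galton--Watson process. Let $\zeta$ be its survival probability. Since $p<1$, we have $\zeta>0$ if and only if $\theta>1$.

\section{Main results}\label{sec:results}

We write w.h.p.\ for ``with probability tending to one as $N\to\infty$''. The network is \emph{$(\eps,T)$-active} on a time interval if every closed subinterval of length $T$ contains an instant at which at least $\eps N$ excitatory neurons have potential at least $\eps$. At such an instant the total firing rate is of order $N$.

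\subsection{Persistence after a diffuse input}

\begin{theorem}[Exponential persistence]\label{thm:persist}
Let $\theta>1$. Suppose that the initial potentials are independent of each other and of $G$, and that within each population they have a common law with finite mean, not depending on $N$. Suppose also that $\PP(X_0^1>0)>0$. Then there are $\eps,T,c,C>0$ such that w.h.p.\ the network is $(\eps,T)$-active on $[0,e^{cN}]$ and
\[
e^{cN}\le\cT_N\le e^{CN}.
\]
\end{theorem}

The condition $\theta>1$ does not involve $\alpha$, $\nu$ or $Q_\In$, nor the synapses onto inhibitory neurons. These affect the constants, but \emph{no amount of inhibition makes the lifetime subexponential}. No convexity or concavity of $f$ is needed. The estimate behind the theorem, Proposition~\ref{prop:regen}, holds on a typical graph simultaneously for all sufficiently active initial states.

\subsection{Response to a single spike}

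\begin{theorem}[All-or-nothing response]\label{thm:single}
Let all potentials be zero, and make neuron $1$ fire at time $0$.
\begin{enumerate}[(i)]
\item For every value of $\theta$ and every sequence $t_N\to\infty$,
\[
\liminf_{N\to\infty}\PP(\cT_N\le t_N)\ge1-\zeta .
\]
\item If $\theta>1$, there are $\eps,T,c,C>0$ such that
\[
\PP\Big(\text{the network is $(\eps,T)$-active on $[C\log N,e^{cN}]$, and }e^{cN}\le\cT_N\le e^{CN}\Big)\longrightarrow\zeta .
\]
\end{enumerate}
\end{theorem}

Thus one spike can trigger persistent activity exactly when $\theta>1$, and intermediate lifetimes have vanishing probability. The critical case $\theta=1$ is included in (i).

\subsection{Extinction below the threshold}

\begin{theorem}[Fast extinction]\label{thm:extinct}
Let $\theta<1$, and suppose that $f(x+x')\le f(x)+f(x')$ for $x,x'\ge0$. Then there is $C>0$ such that
\[
\sup_x\PP_x(\cT_N>C\log N)\longrightarrow0\quad\text{in probability}.
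\]
\end{theorem}

The hypothesis holds whenever $f$ is concave on $\R_+$. It says that two impulses are no more effective together than apart. For such rates, Theorems~\ref{thm:persist} and~\ref{thm:extinct} give a transition from logarithmic to exponential lifetimes at $\theta=1$.

\begin{corollary}\label{cor:linear}
Consider the purely excitatory network with $f(x)=\gamma x^+$, in which each neuron has $\kappa$ synapses of weight $\rho$. Then
\[
\theta=\kappa\,(1-e^{-\rho\gamma/\mu}).
\]
For initial states as in Theorem~\ref{thm:persist}, w.h.p.\ $\cT_N=e^{\Theta(N)}$ if $\theta>1$, and $\cT_N=O(\log N)$ if $\theta<1$. The same holds if the $\kappa$ targets of each neuron are required to be distinct and different from it.
\end{corollary}

The last claim follows because $G$ meets this requirement with probability tending to $e^{-\kappa(\kappa+1)/2}>0$.

\begin{remark}
The corollary concerns the network of \cite{ACJL} with its targets frozen. The threshold coincides with that of the mean-field limit in \cite{ACJL}, although a neuron now receives all its input from a fixed finite set of parents. With random weights, \eqref{eq:theta} becomes $\E\sum_e(1-e^{-\gamma w_e/\mu})$. By Jensen's inequality, replacing non-constant weights by their mean overestimates $\theta$.
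\end{remark}

\section{Proofs}\label{sec:proofs}

A \emph{walk} is a sequence of consecutive synapses, followed in their direction. An \emph{EE walk} uses only EE synapses. An \emph{excitatory walk} uses only synapses of positive weight, so it may end in $\In$. The degree $\deg(v)$ counts the synapses entering or leaving $v$. The ball $B_r(v)$ is the subgraph induced by the neurons within distance $r$ of $v$, directions being ignored.

We use McDiarmid's inequality \cite{McD}. If a function $F$ of $n$ independent random elements changes by at most $A$ when one of them is changed, then $\PP(F\le\E F-t)\le\exp(-2t^2/(nA^2))$.

\subsection{Local structure and sparsity of the graph}

We need three facts about $G$. The first is the standard local convergence of sparse random graphs; see \cite{vdH} for background.

\medskip\noindent\textbf{(G1)} \emph{In each population, the fraction of neurons whose ball of radius $r$ has a given measurable property converges in probability to the probability of that property in a random rooted tree.}

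Indeed, the explorations to depth $r$ from two independent uniform neurons can be coupled w.h.p.\ with two independent branching processes, and Chebyshev's inequality applies. In the limit tree, each vertex has a Poisson number of parents in each population, besides the parent through which it may have been reached. The number of walks of length $r$ ending at the root has mean at most $\lambda_0^r$, for some constant $\lambda_0\ge1$. The vertices reached by EE walks from an excitatory root form a Galton--Watson tree $\TT$. The profiles and the numbers of additional parents of its vertices are i.i.d.

\medskip\noindent\textbf{(G2)} \emph{For all $r,\eps$ there is $A$ such that w.h.p.\ $B_r(v)$ is a tree with at most $A$ neurons for all but $\eps N$ neurons $v$. There is also $\eps'>0$ such that w.h.p.\ every set of at most $\eps'N$ neurons has at most $\eps N$ neurons within distance $r$.}

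The first claim follows from (G1). For the second, note that at most $A$ neurons $v$ with $|B_{2r}(v)|\le A$ can lie within distance $r$ of a given neuron.

\medskip\noindent\textbf{(G3)} \emph{For all $D,\beta>0$ there is $c>0$ such that w.h.p.\ every $S\subset\Ex$ with $|S|\le cN$ contains both ends of at most $(1+\beta)|S|$ synapses issued by neurons with $\kappa\le D$.}

Given the profiles, a set of size $s$ violates this with probability at most $2^{Ds}(s/N)^{(1+\beta)s}$. The union bound $\sum_{1\le s\le cN}\big(e2^D(s/N)^\beta\big)^s$ tends to zero if $e2^Dc^\beta<1/2$.

\subsection{A self-sustaining core}\label{sec:core}

In this subsection $\theta>1$. By monotone convergence, we can fix $\delta\in(0,1)$ and $\tau<\infty$ such that
\begin{equation}\label{eq:pi}
\pi(w):=(1-\delta)\,p_\tau(w-\delta)\qquad\text{satisfies}\qquad \E\sum_e\pi(w_e)>1,
\end{equation}
with the sum as in \eqref{eq:theta}. The \emph{mass} of a walk is the product of $\pi(w)$ over its synapses.

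Let $L\ge1$ and $D\ge2$ be integers. A \emph{route} is an EE walk $v_0\to\dots\to v_L$ whose weights are at least $1/D$ and such that $\deg(v_i)\le D$ for $i<L$. Let $m(v,Y)$ be the total mass of the routes from $v$ to $Y$. Each route has mass less than one, so $m(v,Y)\ge1$ requires at least two routes.

A set $Y\subset\Ex$ is a \emph{$k$-core} if $m(v,Y)\ge k$ for all $v\in Y$. Unions of $k$-cores are $k$-cores, and we let $\cC$ be the largest $3$-core. We also define decreasing sets, both in $G$ and in the limit tree, by
\[
C^0=\Ex,\qquad C^{j+1}=\{v:\ m(v,C^j)\ge4\},\qquad C^\infty=\bigcap_jC^j .
\]

\begin{lemma}\label{lem:tree}
There are $L,D$ and $\zeta_1>0$ such that each vertex of $\TT$ belongs to $C^\infty$ with probability at least $\zeta_1/2$.
\end{lemma}

\begin{proof}
Keep each synapse of $\TT$ independently with probability $\pi(w)$. By \eqref{eq:pi}, the cluster of the root is infinite with some probability $\zeta_1>0$. Mark the vertices at depth $L$ independently with probability $\zeta_1/2$. Let $n_L$ be the number of marked vertices in the cluster. On survival, $n_L\to\infty$ in probability.

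Given $\TT$ and the marks, the mean of $n_L$ is the total mass $m_L$ of the walks from the root to marked vertices. Hence $\PP(n_L>A)\le\PP(m_L\ge4)+4/A$ for every $A$, and so $\liminf_L\PP(m_L\ge4)\ge\zeta_1$. Fix $L$ with $\PP(m_L\ge4)>\zeta_1/2$. Then fix $D$ so large that this remains true when only routes are counted, even if the root is given one more parent.

The vertices at depth $L$ below a given vertex belong to $C^j$ independently of each other and of the routes leading to them. By induction on $j$, each vertex belongs to $C^j$ with probability at least $\zeta_1/2$.
\end{proof}

From now on $L$ and $D$ are fixed, and $\eta=1/(4D^L)$.

\begin{lemma}\label{lem:two}
There is $c_0>0$ such that w.h.p.\ every $Y\subset\Ex$ with $|Y|\le c_0N$ contains at least $\eta|Y|$ neurons having fewer than two routes into $Y$.
\end{lemma}

\begin{proof}
Let $Y'$ consist of the neurons of $Y$ with at least two routes into $Y$, and select two such routes for each. Let $S$ consist of $Y$ and all neurons on selected routes, so that $|S|\le2L|Y|$.

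Every neuron of $S$ outside $Y\setminus Y'$ issues a selected synapse. The two routes from $v\in Y'$ separate at a neuron which issues two selected synapses. By the degree bound, a given neuron plays this role for at most $1+D+\dots+D^{L-1}\le D^L$ neurons $v$. So the number of selected synapses is at least
\[
|S|-|Y\setminus Y'|+D^{-L}|Y'| .
\]
By (G3) with $\beta=1/(4LD^L)$, it is at most $|S|+|Y|/(2D^L)$ when $c_0$ is small. Comparing the two bounds gives $2|Y\setminus Y'|\ge|Y|/(2D^L)$.
\end{proof}

\begin{lemma}[Pruning]\label{lem:prune}
Assume the event of Lemma~\ref{lem:two}. Let $Y_0\subset B\subset\Ex$ satisfy $|Y_0|\le\eta(c_0N-1)$, and suppose $m(v,B)\ge k$ for all $v\in B\setminus Y_0$. Then $B\setminus Y_0$ contains a $(k-1)$-core $B'$ with $|B\setminus B'|\le|Y_0|/\eta$.
\end{lemma}

\begin{proof}
Start from $Y=Y_0$, and add to $Y$, one at a time, neurons $v\in B\setminus Y$ with $m(v,Y)>1$. Every added neuron has two routes into $Y$. If $|Y|$ reached $\lfloor|Y_0|/\eta\rfloor+1\le c_0N$, this would contradict Lemma~\ref{lem:two}. So the procedure stops earlier, and $B'=B\setminus Y$ has the required properties.
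\end{proof}

\begin{lemma}\label{lem:core}
Put $h=\eta c_0/(2D^L)$.
\begin{enumerate}[(a)]
\item For every $\eps>0$ and all large $j$, w.h.p.\ $|C^j\setminus\cC|\le\eps N$. In particular, w.h.p.\ $|\cC|\ge\zeta_1N/4$.
\item W.h.p., for all $B\subset\cC$ and all $n$, at least $\min\{(1+\eta)^n|B|,\,c_0N\}$ neurons of $\cC$ can be reached from $B$ by at most $n$ successive routes within $\cC$.
\item W.h.p., for every set $H$ of at most $hN$ neurons there is a $2$-core $\cC'\subset\cC$ such that $|\cC\setminus\cC'|\le c_0N/2$ and no route from $\cC'$ to $\cC'$ meets $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Membership of $C^j$ is a local property. By (G1), $|C^j\setminus C^{j+1}|/N$ has a limit in probability. These limits sum to at most one, so they tend to zero as $j\to\infty$. Apply Lemma~\ref{lem:prune} with $B=C^j$, $Y_0=C^j\setminus C^{j+1}$ and $k=4$. The size bound follows from Lemma~\ref{lem:tree}.

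(b) Let $B^+$ consist of $B$ and the ends in $\cC$ of routes from $B$. Every neuron of $B$ has two routes into $B^+$. By Lemma~\ref{lem:two}, either $|B^+|>c_0N$ or $|B^+\setminus B|\ge\eta|B|$. Now iterate.

(c) Let $Y_0$ consist of the neurons of $\cC$ from which some route meets $H$ before its last neuron. Then $|Y_0|\le D^L|H|\le\eta c_0N/2$. Apply Lemma~\ref{lem:prune} with $B=\cC$ and $k=3$. Each neuron of the resulting $2$-core starts a route, so it is not itself in $H$.
\end{proof}

We next show that almost every long chain of spikes starts close to the core. Let $M\ge\max(D,L,1/\delta)$ be an integer. Call $v\in\Ex$ a \emph{relay} if some EE walk of length between $1$ and $M$ leads from $v$ to $\cC$, with all weights at least $1/M$ and all degrees at most $M$. Let $\cR$ be the set of relays.

All neurons on such a walk, or on a route ending in $\cC$, are relays. In particular $\cC\subset\cR$, and each relay has a synapse of weight at least $1/M$ to a relay. A given neuron is the start, or the end, of at most $M^{n+1}$ walks of length at most $n$ whose degrees are at most $M$.

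\begin{lemma}\label{lem:relay}
For every $\eps>0$ there is $\ell$ such that, for all large $M$, w.h.p.:
\begin{enumerate}[(a)]
\item at most $\eps N$ neurons are the end of an excitatory walk of length $\ell$ starting outside $\cR$;
\item at most $\eps N$ neurons outside $\cR$ start an EE walk of length $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_n(v)$ be the number of EE walks of length $n$ from $v$, and let $Z_n$ be its value at the root of $\TT$. This tree has mean offspring at least $\theta>1$. If $g$ is its offspring generating function and $q$ its extinction probability, then
\[
\E[Z_n;\ \TT\text{ finite}]=\E[Z_nq^{Z_n}]=q\,g'(q)^n\longrightarrow0 .
\]
Let $\eps'>0$, and fix $n\ge1$ making this less than $\eps'$. By (G2), choose $A\ge1$ such that w.h.p.\ at most $\eps'N$ neurons are the end of an EE walk of length $n$ from some $v$ with $Z_n(v)>A$.

For $j\le\infty$, define a \emph{$j$-relay} like a relay, with $C^j$ in place of $\cC$. If $\TT$ is infinite, its generation sizes tend to infinity. By Lemma~\ref{lem:tree} and independence within a generation, it then almost surely has a non-root vertex in $C^\infty$. Hence, for all large $M$, the probability that $\TT$ is infinite and its root is not an $\infty$-relay is less than $\eps'/A$.

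For finite $j$, being a $j$-relay is a local property, and it is implied by being an $\infty$-relay. So (G1) shows that w.h.p.\ the sum of $\min(Z_n(v),A)$ over those $v\in\Ex$ that are not $j$-relays is at most $3\eps'N$. At most $M^{M+1}|C^j\setminus\cC|$ neurons are $j$-relays without being relays. Taking $j$ large in Lemma~\ref{lem:core}(a), we obtain that w.h.p.
\[
\sum_{v\in\Ex\setminus\cR}\min(Z_n(v),A)\le4\eps'N .
\]
Put $\ell=n+1$. The display gives (b) if $4\eps'\le\eps$. It also shows that at most $5\eps'N$ neurons are the end of an EE walk of length $n$ starting outside $\cR$. The neurons in (a) are children of these, so (G2) gives (a) when $\eps'$ is small.
\end{proof}

\subsection{Estimates on the dynamics}

The three lemmas of this subsection hold for every $\theta$. Write $\|x\|=\sum_vx_v^+$, and let $\cL$ be the generator of the process.

\begin{lemma}\label{lem:moment}
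There is $C$ such that w.h.p.\ the following holds for all $x$ and $t$. Under $\PP_x$, the mean number of spikes in $(0,t]$ is at most $Ct(\|x\|+N)$, and $\E_x\cT_N\le\|x\|+e^{CN}$.
\end{lemma}

\begin{proof}
An inhibitory spike does not increase $\|x\|$. A spike of $v\in\Ex$ increases it by at most $\rho\kappa_v-x_v$, and $f(x_v)(\rho\kappa_v-x_v)\le\gamma\rho^2\kappa_v^2/4$. W.h.p.\ $\sum_{v\in\Ex}\kappa_v^2=O(N)$, so
\[
\cL\|x\|\le-\mu\|x\|+C_1N
\]
for some $C_1\ge1$. The total firing rate is at most $\gamma\|x\|$, which gives the first claim.

Outside $K=\{\|x\|\le2C_1N/\mu\}$ we have $\cL\|x\|\le-C_1N$. So $K$ is reached in mean time at most $\|x\|/(C_1N)$. From $x\in K$, the probability that no further spike occurs is at least $e^{-\gamma\|x\|/\mu}=e^{-O(N)}$. The waiting time for the next spike, counted as zero if there is none, has mean at most $\int_0^\infty s\gamma\|x\|e^{-\mu s}ds=O(N)$. After that spike $\|x\|=O(N)$, so the return to $K$ takes mean time $O(1)$. The mean number of such cycles is at most $e^{O(N)}$.
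\end{proof}

\begin{lemma}[Late spikes]\label{lem:late}
Let $s$ be a stopping time. Given the past at time $s$, the probability that a neuron $u$ fires at some time $t\ge s+S$, without having received an excitatory impulse in $(s,t)$, is at most
\[
\psi(S):=e^{-f(1)S/2}+(\gamma/\mu)e^{-\mu S/2}.
\]
\end{lemma}

\begin{proof}
On this event $X^u$ is positive on $[s,t)$, and $e^{\mu r}X^u_r$ is nonincreasing there. If $X^u_{s+S/2}\ge1$, then $\Pi_u$ has no point in $(s,s+S/2]\times[0,f(1))$. Otherwise $\Pi_u$ has a point below the curve $r\mapsto f(e^{-\mu(r-s-S/2)})$, $r\ge s+S$.
\end{proof}

The \emph{local network} of radius $r$ at $u$ is the dynamics on the subgraph induced by the neurons having a walk of length at most $r$ to $u$. It uses the same initial potentials and Poisson processes as the full network. If $B_r(u)$ is a tree, then in the local network the spike trains of the parents of $u$ are determined by disjoint families of Poisson processes, none of which contains $\Pi_u$.

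\begin{lemma}[Locality]\label{lem:local}
Assume \textup{(A)}. For all $T,\eps>0$ there are $r,A$ such that w.h.p.\ there is a set $\cU$, containing all but $\eps N$ neurons, with the following properties. For $u\in\cU$, the ball $B_{2r}(u)$ is a tree with at most $A$ neurons. Moreover, there is an event $\Omega_u$ of probability at least $1-\eps$, determined by the Poisson processes in $B_r(u)$, on which, for every initial state, the local and the full network agree during $[0,T]$ on the potential of $u$ and on the spikes of its parents.
\end{lemma}

\begin{proof}
Let $\Omega_u$ be the event that there is no walk $v_r\to\dots\to v_1\to u$ for which $\Pi_{v_r},\dots,\Pi_{v_1}$ have points at increasing times in $[0,T]$.

A neuron with a walk of length less than $r$ to $u$ has the same incoming synapses in both networks. The first discrepancy in its potential must therefore come from a parent that fires in only one of them. This requires a Poisson point of that parent, preceded by a discrepancy in the parent's potential. Tracing back, any disagreement at $u$ or its parents produces a walk excluded by $\Omega_u$.

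If $n_r(u)$ walks of length $r$ end at $u$, then $\PP(\Omega_u^c)\le n_r(u)(\fmax T)^r/r!$. By (G1) and Markov's inequality, for large $r$ we have w.h.p.\ $n_r(u)\le(2\lambda_0)^r$ for all but $\eps N/2$ neurons. Take $r$ large enough that also $(2\lambda_0\fmax T)^r/r!\le\eps$, and then use (G2).
\end{proof}

\subsection{Regeneration of activity}

For $y>0$, call a relay $v$ a \emph{seed} of the state $x$ if $x_v\ge y$. Let $\Phi(x)$ be the number of seeds. The next proposition is the main step of the paper.

\begin{proposition}\label{prop:regen}
Let $\theta>1$. For every large enough $M$, every $y\in(0,e^{-2\mu}/(2M)]$ and every small enough $b>0$, there are $T,c>0$ such that w.h.p.\ $G$ has the following property. For every state $x$ with $\Phi(x)\ge bN$ there is a stopping time $\sigma\le T$ such that, with $\PP_x$-probability at least $1-e^{-cN}$,
\[
\Phi(X_\sigma)\ge bN,\qquad\text{and either $\sigma\ge1$ or a spike occurs in $(0,\sigma]$.}
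\]
\end{proposition}

\begin{proof}[Proof under \textup{(A)}]
\emph{Choice of constants.} Take $h$ from Lemma~\ref{lem:core}. By (G2), choose $h'>0$ such that any $h'N$ neurons have at most $hN/2$ children. Take $\ell$ and $M$ from Lemma~\ref{lem:relay}, applied with $h'/4$.

Call $v$ \emph{typical} if $B_{2\ell}(v)$ is a tree with at most $A_0$ neurons and every excitatory walk of length $\ell$ ending at $v$ starts in $\cR$. Choose $A_0$ so that w.h.p.\ all but $h'N/2$ neurons are typical. Choose positive integers $S_0,S$ with
\begin{equation}\label{eq:S}
\nu e^{-\mu S_0}\le\frac1{2M},\qquad A_0(1+A_0\fmax\ell S)\,\psi(S)\le\frac{\delta}{4D}.
\end{equation}
Put $T_1=S_0+\ell S$ and $T_2=T_1+S_0$. None of these constants depends on $b$.

Now let $b$ be small and set $T=\lceil\log^3(1/b)\rceil$. Finally, let $\eps>0$ be small in terms of all the above, including $b$, and take $\cU$ from Lemma~\ref{lem:local}. The constants $c_i,C_i$ below do not depend on $b$, $\eps$, $N$ or $x$.

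Fix $x$ with $\Phi(x)\ge bN$. Call a neuron \emph{hot} if it fires in $[T_1,T]$ with $\PP_x$-probability greater than $\delta/(2D)$.

\medskip\noindent\emph{Step 1: more than $h'N$ neurons are hot.} Suppose not. Let $H$ consist of the children of hot neurons and the neurons outside $\cU$. Then $|H|\le hN$, and Lemma~\ref{lem:core}(c) gives a $2$-core $\cC'$. Put
\[
q_v(t)=\PP_x(v\text{ fires in }[T_2,t]),\qquad Q(t)=\sum_{v\in\cC'}q_v(t)\le N .
\]
We bound $Q$ from below at one time, and then show that it grows geometrically.

The walks which make the seeds relays end in at least $bN/M^{M+1}$ distinct neurons of $\cC$. By Lemma~\ref{lem:core}(b), there is $1\le n\le C_2\log(1/b)$ with the following property. At least $c_0N$ neurons of $\cC$, and hence at least $c_0N/2$ neurons of $\cC'$, can be reached from a seed by a walk in $\cR$ of length at most $n$ with weights at least $1/M$. Erasing loops, we may take these walks to be self-avoiding.

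Let $v_0\to\dots\to v_k$ be one of them, and put $z=f(ye^{-\mu(T_2+1)})>0$. Consider the event that, up to time $T_2+n+1$:
\begin{itemize}
\item the Poisson processes of the inhibitory parents of $v_0,\dots,v_k$ have no points;
\item each $\Pi_{v_i}$ has exactly one point, and it lies in $(T_2+i,T_2+i+1)\times[0,z)$.
\end{itemize}
This constrains at most $(M+1)(n+1)$ Poisson processes, so it has probability at least $e^{-C_3n^2}$.

On this event, $v_0$ fires at its point. If $v_{i-1}$ fires at its point, then just beforehand $v_i$ has potential at least $-1/(2M)$, by \eqref{eq:S}. At its own point, $v_i$ therefore has potential at least $e^{-2\mu}/(2M)\ge y$, and it fires too. Hence
\begin{equation}\label{eq:start}
Q(T_2+n+1)\ge\tfrac12c_0N\,e^{-C_3n^2}.
\end{equation}

Next let $u\notin H$ have degree at most $D$, and let $T_2\le t\le T-\tau$. We claim that
\begin{equation}\label{eq:linear}
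q_u(t+\tau)\ge\sum_{a}\pi(w_{au})\,q_a(t)-(D+1)\eps ,
\end{equation}
where $a$ ranges over the excitatory parents of $u$, and $w_{au}$ is the weight of the synapse from $a$ to $u$.

To prove this, work in the local network at $u$. Let $F_a$ be the event that $a$ fires in $[T_2,t]$ while no other parent of $u$ fires in $[T_1,T]$. These events are disjoint. No parent of $u$ is hot, so in the local network each fires in $[T_1,T]$ with probability at most $\delta/(2D)+\eps\le\delta/D$. By independence,
\[
\PP_x(F_a)\ge(1-\delta)(q_a(t)-\eps).
\]
On $F_a$, the neuron $u$ receives no inhibition during $[T_1,T]$. Its potential is therefore at least $-\nu e^{-\mu S_0}\ge-\delta$ throughout $[T_2,T]$.

Let $s$ be the first spike of $a$ in $[T_2,t]$. From time $s$ until its next spike or time $T$, the potential of $u$ at time $s'$ is at least $(w_{au}-\delta)e^{-\mu(s'-s)}$. Since $\Pi_u$ is independent of the spike trains of the parents, $u$ fires in $(s,s+\tau]$ with conditional probability at least $p_\tau(w_{au}-\delta)$. Summing over $a$ and returning to the full network proves \eqref{eq:linear}.

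Apply \eqref{eq:linear} $L$ times, keeping only the terms that correspond to routes from $\cC'$ to $\cC'$. All neurons on these routes lie outside $H$ and have degree at most $D$. As $\cC'$ is a $2$-core, for $T_2\le t\le T-L\tau$ we get
\begin{equation}\label{eq:grow}
Q(t+L\tau)\ge\sum_{v\in\cC'}m(v,\cC')\,q_v(t)-C_4\eps N\ge2Q(t)-C_4\eps N .
\end{equation}
Choose $\eps$ so that $C_4\eps N$ is at most half the right side of \eqref{eq:start}. From time $T_2+n+1$ on, $Q$ is then multiplied by at least $3/2$ in each period $L\tau$. It therefore exceeds $N$ at a time of order $\log^2(1/b)$. For small $b$ this time is less than $T$, a contradiction.

\medskip\noindent\emph{Step 2: many relays fire.} Let $v_0$ be typical, and suppose that it fires at a time $t_0\in[T_1,T]$. We trace this spike backwards. If $v_i$ receives an excitatory impulse in $(S_0,t_i)$, let $t_{i+1}$ be the time of the last one and let $v_{i+1}$ be its sender. If this can be done $\ell$ times, then $v_\ell$ is a relay in $B_\ell(v_0)$ which fires in $[S_0,T]$.

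Otherwise the procedure stops at some $k<\ell$, and we put $t_{k+1}=S_0$. There are at most $\ell$ gaps $t_i-t_{i+1}$, and their sum is at least $\ell S$. So some gap has length at least $S$, and the earliest such gap begins in $[S_0,T_1]$. Thus the event of Lemma~\ref{lem:late} occurs for some $u\in B_\ell(v_0)$ and some $s\in[S_0,T_1]$, where $s$ is either $S_0$ or the time of a Poisson point of a parent of $u$.

There are at most $A_0$ choices of $u$. For each of them, the mean number of such times $s$ is at most $1+A_0\fmax\ell S$. By \eqref{eq:S}, this second alternative has probability at most $\delta/(4D)$. Every typical hot neuron $v$ therefore satisfies
\[
\sum_{a\in\cR\cap B_\ell(v)}\PP_x(a\text{ fires in }[S_0,T])\ge\frac{\delta}{4D}.
\]
By Step 1 there are at least $h'N/2$ such neurons, and a given $a$ appears in the sum for at most $A_0$ of them. Hence $\sum_{a\in\cR}\PP_x(a\text{ fires in }[S_0,T])\ge c_1N$. Consequently, for some integer $j\in[S_0,T-1]$,
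\begin{equation}\label{eq:window}
\sum_{a\in\cR}\PP_x(a\text{ fires in }[j,j+1])\ge c_1N/T .
\end{equation}

\medskip\noindent\emph{Step 3: these spikes create new seeds.} For each relay $a$, choose a relay $a'$ receiving from $a$ a synapse of weight at least $1/M$. A given $a'$ is chosen at most $M$ times.

Suppose $a'\in\cU$, and work in its local network. Consider the event that the Poisson processes of $a'$ and of its inhibitory parents have no points during $[j-S_0,j+1]$. It has probability at least $e^{-\fmax(M+1)(S_0+1)}$, and it is independent of the spikes of $a$. If it occurs and $a$ fires in $[j,j+1]$, then \eqref{eq:S} gives $X^{a'}_{j+1}\ge e^{-\mu}/(2M)\ge y$. Summing over $a$ and using \eqref{eq:window},
\[
\E_x\Phi(X_{j+1})\ge c_2N/T-C_5\eps N .
\]

Now $\Phi(X_{j+1})$ is at least
\[
Y=\sum_{u\in\cR\cap\cU}\mathbf 1\{X^u_{j+1}\ge y\}\,\mathbf 1_{\Omega_u},
\]
and $\E_xY\ge\E_x\Phi(X_{j+1})-2\eps N$. Since $bT\to0$ as $b\to0$, we have $\E_xY\ge2bN$ when $b$, and then $\eps$, are small. The term of $Y$ indexed by $u$ depends only on the Poisson processes in $B_r(u)$, with $r,A$ as in Lemma~\ref{lem:local}. So each Poisson process affects at most $A$ terms. McDiarmid's inequality gives $\PP_x(Y<bN)\le e^{-cN}$, with $c>0$ independent of $x$. We take $\sigma=j+1$.
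\end{proof}

\begin{proof}[Proof under \textup{(B)}]
Rates may now be unbounded, so we replace Lemma~\ref{lem:local} by a percolation argument. We may assume that the first spike of $v$ occurs when $\int_0^tf(X^v_s)\,ds$ reaches $\xi_v$, where the $\xi_v$ are independent standard exponential variables. There is no inhibition. So if $X^v_s\ge w$ and $\xi_v<\Lambda_\tau(w)$, then $v$ has fired by time $s+\tau$.

Consider only the synapses between relays that have weight at least $1/M$. Call such a synapse from $a$ to $u$ \emph{open} if $\xi_u<\Lambda_\tau(w_{au})$. Call a seed $v$ open if $\xi_v<\Lambda_\tau(y)$. Say that $u$ is \emph{$k$-reached} if an open walk of length at most $k$ leads to it from an open seed. Such a neuron fires by time $(k+1)\tau$.

Let $q_u(k)$ be the probability that $u$ is $k$-reached, and put $K=\lceil\log^3(1/b)\rceil$. Call $u$ hot if $q_u(K)>\delta/D$. We claim that more than $h'N$ neurons are hot, with $h'$ as before.

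Otherwise, let $H$ consist of the children of hot neurons and of the $o(N)$ neurons $u$ for which $B_K(u)$ is not a tree. Define $\cC'$ and $n$ as in Step 1, and put $Q(k)=\sum_{v\in\cC'}q_v(k)$. A self-avoiding walk of length at most $n$ from a seed is open, together with its seed, with probability at least $p_\tau(y)^{n+1}$. Hence
\[
Q(n)\ge\tfrac12c_0N\,p_\tau(y)^{n+1}.
\]
Let $u\notin H$ be a relay of degree at most $D$, and let $k<K$. The parents of $u$ are $k$-reached independently of each other and of $\xi_u$. Splitting according to which parent is the only $k$-reached one gives
\[
q_u(k+1)\ge\sum_a\pi(w_{au})\,q_a(k),
\]
the sum being over the synapses under consideration. As in \eqref{eq:grow}, it follows that $Q(k+L)\ge2Q(k)$ for $k\le K-L$. For small $b$ this forces $Q(K)>N$, which proves the claim.

The number of $K$-reached relays thus has mean at least $h'\delta N/D$. Changing one $\xi_v$ changes it by at most $M^{K+1}$. Put $T=\lceil(K+1)\tau\rceil$ and $c_3=\min\{c_0/2,\,h'\delta/(2D)\}$. By McDiarmid's inequality, with probability at least $1-e^{-cN}$, at least $c_3N$ relays fire in $(0,T]$.

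On this event there is a first time $\sigma\le T$ at which the set $F$ of relays that have fired in $(\sigma-1,\sigma]$ has size $\lceil c_3N/T\rceil$. If there is no such time, set $\sigma=T$. Let $F^*$ be the set of relays outside $F$ that receive from $F$ a synapse of weight at least $1/M$. At time $\sigma$ they have potential at least $e^{-\mu}/M$, so they are seeds.

The walk that makes $v\in F$ a relay either meets $F^*$ or ends in $F\cap\cC$. Also, by Lemma~\ref{lem:two}, at least $\eta|F\cap\cC|$ neurons of $F\cap\cC$ have a route to $\cC\setminus F$, and such a route meets $F^*$. Therefore
\[
|F|\le M^{M+1}\big(|F^*|+|F\cap\cC|\big),\qquad \eta|F\cap\cC|\le M^{M+1}|F^*| .
\]
Hence $\Phi(X_\sigma)\ge|F^*|\ge c_4N/T$, which is at least $bN$ for small $b$.
\end{proof}

\subsection{Exponential persistence (Theorem~\ref{thm:persist})}\label{sec:iterate}

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
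Fix $M$ as in Proposition~\ref{prop:regen}, and take $y$ small enough that also $\PP(X_0^1\ge y)>0$. The initial state is independent of $G$, and w.h.p.\ $|\cR|\ge\zeta_1N/4$. So for small $b$, w.h.p.\ $\Phi(X_0)\ge bN$ and $\|X_0\|=O(N)$.

Apply the proposition $n=\lfloor e^{cN/2}\rfloor$ times, using the strong Markov property. W.h.p.\ every application succeeds. This gives times $0=\sigma_0<\sigma_1<\dots<\sigma_n$, with gaps at most $T$, at which $\Phi\ge bN$. The network is therefore $(\min(b,y),T)$-active on $[\sigma_0,\sigma_n]$.

Either $\sigma_n\ge n/2$, or at least $n/2$ spikes occur by time $\sigma_n$. By Lemma~\ref{lem:moment} and Markov's inequality, w.h.p.\ fewer than $n/2$ spikes occur by time $e^{cN/4}$. Hence w.h.p.\ $\sigma_n\ge e^{cN/4}$.

The probability that no spike follows $\sigma_n$ is at most $(1-p(y))^{bN}$. So w.h.p.\ $\cT_N\ge e^{cN/4}$. The upper bound on $\cT_N$ follows from Lemma~\ref{lem:moment} and Markov's inequality.
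\end{proof}

\subsection{Response to a single spike (Theorem~\ref{thm:single})}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We reveal the graph along with the dynamics. When a neuron first fires, it takes the next profile from an i.i.d.\ sequence reserved for its population, and the targets of its synapses are drawn. Each synapse $e$ in these sequences carries an independent standard exponential variable $\xi_e$. If $e$ delivers the first impulse received by a neuron other than $1$, then that neuron first fires when its integrated rate reaches $\xi_e$.

Let $K(t)$ be the number of distinct excitatory neurons that have fired by time $t$, and let $s_k=\inf\{t:K(t)\ge k\}$. Call a revealed synapse \emph{shared} if its target is neuron $1$ or is also the target of another revealed synapse.

\medskip\noindent\emph{The initial phase.} While no synapse is shared, each neuron receives at most one impulse. The target of an excitatory synapse $e$ then fires at most once, with probability $p(w_e)$, after a delay whose law does not depend on $N$. So the excitatory spikes follow the Galton--Watson process that defines $\zeta$.

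For fixed $k$, this description is valid w.h.p.\ up to time $s_k$, and for all time if $s_k=\infty$. Hence $\PP(s_k=\infty)$ converges to the probability that the total progeny is less than $k$, which increases to $1-\zeta$ as $k\to\infty$. Moreover, $\cT_N$ is tight on $\{s_k=\infty\}$, and $s_k$ is tight on $\{s_k<\infty\}$. This proves (i).

For (ii), it now suffices to show that on $\{s_{k_0}<\infty\}$ the stated event holds, up to a probability that vanishes as $N\to\infty$ and then $k_0\to\infty$. The constants must not depend on $k_0$.

\medskip\noindent\emph{Growth to a macroscopic size.} Call an EE synapse \emph{good} if $w_e>\delta$ and $\xi_e<\Lambda_\tau(w_e)$. By \eqref{eq:pi}, the mean number of good synapses in a profile exceeds $1+2\beta$ for some $\beta>0$. By the strong law of large numbers, there is $A$ such that, with probability tending to one as $k_0\to\infty$, the following hold for all $k\ge k_0$:
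\begin{itemize}
\item the first $k$ excitatory profiles contain at least $(1+2\beta)k$ good synapses;
\item at most $Ak$ synapses have been revealed as long as $K\le k$.
\end{itemize}
For the second point, note that each inhibitory neuron that has fired is the target of a revealed excitatory synapse.

The targets of the successive synapses onto $\Ex$ are i.i.d.\ and uniform. Put $\beta'=\beta/(2A)$. The probability that at least $\beta'n$ of the first $n$ hit neuron $1$ or an earlier target is at most $2^n(n/N)^{\beta'n}$. For small $\eps_1>0$, the sum of this bound over $1\le n\le A\eps_1N$ tends to zero. Each such repetition accounts for at most two shared synapses. So we may also assume that at most $\beta K(t)$ synapses onto $\Ex$ are shared at time $t$, whenever
\[
k_0\le K(t)\le k_1:=\lfloor\eps_1N\rfloor .
\]
We decrease $\eps_1$ if necessary so that $(1-\eps_1)\theta>1$.

Suppose that a good synapse is revealed at time $s$ and is not shared at time $t\ge s$. Its target has then received impulses through this synapse only. So either the target has fired by time $t$, or else $t<s+\tau$ and its potential is at least $\delta e^{-\mu\tau}$. Therefore, if $s_{k_0}\le t$ and $t+\tau\le s_{k_1}$,
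\[
K(t+\tau)\ge(1+2\beta)K(t)-\beta K(t+\tau).
\]
Thus $K$ grows by a factor of at least $(1+2\beta)/(1+\beta)$ in each period $\tau$, and $s_{k_1}\le s_{k_0}+C\log N$.

At time $s_{k_1}$, at least $(1+\beta)k_1$ good synapses are unshared, and at most $k_1$ of their targets have fired. Let $P$ be the set of excitatory neurons which have not yet fired and have potential at least $\delta e^{-\mu\tau}$. Then $|P|\ge\beta k_1$.

\medskip\noindent\emph{Many neurons of $P$ are relays.} Condition on the history up to time $s_{k_1}$, which determines $P$. The profiles and targets of the $N-k_1$ excitatory neurons that have not fired are still unrevealed. These neurons induce an exchangeable random graph of the type studied in (G1), in which each EE synapse is kept with probability $1-k_1/N$.

The corresponding tree $\TT$ has mean offspring at least $(1-\eps_1)\theta>1$. Let $\zeta_2>0$ be its survival probability. By (G1) and exchangeability, for every fixed $\ell$, w.h.p.\ at least $\zeta_2|P|/2$ neurons of $P$ start an EE walk of length $\ell$.

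Apply Lemma~\ref{lem:relay}(b) with $\eps=\beta\eps_1\zeta_2/8$. For large $M$, w.h.p.\ at least $\beta\eps_1\zeta_2N/4$ neurons of $P$ are relays. Taking $y\le\delta e^{-\mu\tau}$ and $b$ small, we get $\Phi(X_{s_{k_1}})\ge bN$.

Given $G$, the time $s_{k_1}$ is a stopping time of the dynamics. The iteration of Section~\ref{sec:iterate}, started from $\sigma_0=s_{k_1}$, completes the proof.
\end{proof}

\subsection{Fast extinction (Theorem~\ref{thm:extinct})}

We may assume $\theta>0$, since otherwise there are no EE synapses and the next lemma is trivial. Fix $\theta'$ with $\max\{\theta,p(\rho)\}<\theta'<1$.

\begin{lemma}\label{lem:green}
W.h.p.\ there are numbers $g_v\ge1$, $v\in\Ex$, such that $\sum_vg_v\le N^2$ and
\[
\sum_{e:\,v\to u}p(w_e)\,g_u\le\theta'g_v\qquad\text{for all }v\in\Ex,
\]
where the sum is over the EE synapses issued by $v$.
\end{lemma}

\begin{proof}
Give an EE walk the value $\prod_ep(w_e)/\theta'$, the product being over its steps. Let $g_v$ be the total value of all EE walks from $v$, including the empty one. Only the bound on $\sum_vg_v$ needs proof.

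Call a step \emph{closing} if it uses a synapse for the first time and arrives at a neuron already visited. Let $\Sigma_1$ be the total value of the walks with at most one closing step. Let $\Sigma_2$ be the total value of the walks that end at their second closing step. Cut a walk after its second closing step, treat the remainder as a new walk, and repeat. This shows that
\[
\sum_vg_v\le\Sigma_1\sum_{k\ge0}\Sigma_2^k .
\]

A walk counted in $\Sigma_1$ or $\Sigma_2$ is self-avoiding until its first closing step, if there is one. It then makes some number $j\ge0$ of repeated steps around the cycle just formed. After that it uses only new synapses.

Suppose it uses $n$ distinct synapses and has $i\le2$ closing steps. Given $j$, there are $O(n^3)$ possible shapes. The walk visits $n+1-i$ neurons, and each of them issues at most one of the $n$ synapses, except for at most one neuron that issues two. Since $\E\kappa^2<\infty$, the expected total value of the walks of a given shape is at most
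\[
C\,N^{n+1-i}N^{-n}\,(\theta/\theta')^n\,(p(\rho)/\theta')^j .
\]
Summing over shapes gives $\E\Sigma_1=O(N)$ and $\E\Sigma_2=O(1/N)$. The claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extinct}]
Since $f$ is subadditive on $\R_+$, so are $\Lambda_\infty$ and $p$. An impulse of weight $w>0$ therefore increases $p(x_v)$ by at most $p(w)$. An inhibitory impulse does not increase it.

The leak changes $p(x_v)$ at rate $-f(x_v)(1-p(x_v))$, and the reset changes it at mean rate $-f(x_v)p(x_v)$. These two terms add up to $-f(x_v)$. For $\Psi(x)=\sum_{v\in\Ex}g_v\,p(x_v)$, Lemma~\ref{lem:green} then gives
\begin{equation}\label{eq:lyap}
\cL\Psi(x)\le-(1-\theta')\sum_{v\in\Ex}g_vf(x_v).
\end{equation}

For $x>0$, subadditivity gives $f(x)\ge\frac12f(1)\min(x,1)$, while $p(x)\le\min(\gamma x/\mu,1)$. Hence $\cL\Psi\le-c\Psi$ for some $c>0$, and $\E_x\Psi(X_t)\le N^2e^{-ct}$ for every $x$.

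By \eqref{eq:lyap} and $g_v\ge1$, the mean number of excitatory spikes after time $t$ is at most $N^2e^{-ct}/(1-\theta')$. If there is no such spike, a neuron firing after time $2t$ must realise the event of Lemma~\ref{lem:late} with $s=S=t$. Thus
\[
\sup_x\PP_x(\cT_N>2t)\le\frac{N^2e^{-ct}}{1-\theta'}+\alpha N\psi(t).
\]
Take $t$ to be a large multiple of $\log N$.
\end{proof}

\section{Possible further research}\label{sec:further}

We have shown that the supercritical network stays active, but we have not described its activity. With inhibition it might be stationary or oscillatory, or there might be several metastable states. We do not know whether $N^{-1}\log\cT_N$ converges, or whether $\cT_N$ divided by its mean is asymptotically exponential. The lifetime after a diffuse input at $\theta=1$ is also open.

For rates that are not subadditive, Theorem~\ref{thm:single} still gives the exact threshold for a single spike. A strong input might nevertheless sustain itself when $\theta<1$, through cooperation between impulses. Describing this second threshold would require control of the network at high activity.

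Finally, our treatment of inhibition uses a bounded firing rate and a finite reversal potential. It also uses the independence of the inputs to a typical neuron, which holds because short cycles are rare. Reciprocal connections destroy this independence and let a neuron reactivate its own parent. Their effect on the threshold appears to require a new idea.

\end{document}
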